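\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{Co}[mainthm]{Corollary}
\newtheorem*{Question*}{Question}

\def\e{\varepsilon}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cJ{\mathcal{J}}
\def\mm{\mathfrak{m}}

\begin{document}

\title{Periodic measures and horseshoes for piecewise expanding maps: the Diophantine threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofbauer and Raith asked whether periodic measures are dense for transitive piecewise monotonic maps with positive entropy. For expanding maps with $N$ branches, we prove that every invariant measure of the coding space is approached by horseshoes, in weak$*$-topology and in entropy, when the laps of $T^n$ have length at least $\exp(-n(\log n)^\theta)$ with $\theta<1/(8N+4)$. This covers all transitive expanding piecewise affine maps with algebraic coefficients. The bound is optimal up to the power of the logarithm: the statement is false for $\theta>2$.
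\end{abstract}

\section{Introduction}

A map $T:[0,1]\to[0,1]$ is \emph{piecewise monotonic} if there are \emph{breakpoints} $0=c_0<\cdots<c_N=1$ such that $T$ is continuous and strictly monotone on each $I_i=(c_i,c_{i+1})$. Unless otherwise stated, the maps in this paper are also
\begin{itemize}
\item \emph{expanding}: for some $\lambda>1$, one has $|Tx-Ty|\geq\lambda|x-y|$ whenever $x,y$ lie in the same $I_i$;
\item \emph{transitive}: some orbit is dense.
\end{itemize}
Expansion is only a choice of coordinate, since a transitive piecewise monotonic map with positive entropy is conjugate to a map of constant slope (\cite{Pa}, see also \cite{SY}).

We need a few notions to state the results. For a word $u=u_0\cdots u_{n-1}$, let $I(u)=\bigcap_{i<n}T^{-i}I_{u_i}$. If this open interval is non-empty, $u$ is \emph{admissible} and $I(u)$ is a \emph{lap} of $T^n$. We write $\delta_n(T)$ for the length of the shortest lap of $T^n$. The \emph{coding space} $\Sigma_T$ consists of the one-sided sequences whose subwords are admissible. It carries the shift $\sigma$ and a continuous projection $\pi:\Sigma_T\to[0,1]$, defined by $\{\pi(x)\}=\bigcap_n\overline{I(x_0\cdots x_{n-1})}$. A \emph{horseshoe} is an invariant subset of $\Sigma_T$ generated by finitely many branches of an iterate of $T$ which cover a common interval and stay away from the breakpoints (see Section~\ref{s.loops}).

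\begin{mainthm}\label{thmA}
Let $T$ be a transitive piecewise expanding map with $N$ branches. Assume that for some $0<\theta<\frac1{8N+4}$ one has
\begin{equation}\label{H}
\delta_n(T)\geq\exp\big(-n(\log n)^\theta\big)\quad\text{for all large } n.
\end{equation}
Then for every invariant probability measure $\mu$ of $\Sigma_T$, every weak$*$-neighborhood $\mathcal V$ of $\mu$ and every $\e>0$, there is a horseshoe $\Lambda$ such that
\begin{itemize}
\item[--] $|h_{top}(\sigma|_\Lambda)-h_\mu(\sigma)|<\e$;
\item[--] all invariant measures of $\Lambda$ belong to $\mathcal V$.
\end{itemize}
In particular, the closure of the periodic measures of $T$ contains all ergodic measures of $T$, and all invariant measures which give no mass to the breakpoints.
\end{mainthm}

Nothing is assumed on the number, the orientations or the images of the branches. The difficulty lies with the ergodic measures of zero entropy. We first recall what was known.

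The density of periodic measures was proved by K. Sigmund \cite{Sig} for hyperbolic basic sets. F. Hofbauer and P. Raith \cite{HR,Ra} asked whether it holds for every transitive piecewise monotonic map with positive entropy. Positive answers were obtained for
\begin{itemize}
\item continuous maps, by A. Blokh \cite{Bl};
\item monotonic mod one transformations, by Hofbauer \cite{Ho2};
\item maps with two branches, by Hofbauer and Raith \cite{HR};
\item generalized $(\alpha,\beta)$-transformations, by M. Shinoda and K. Yamamoto \cite{SY}.
\end{itemize}
These results need no condition like \eqref{H}, but each depends on a special shape of the graph. For general maps, R. Tazume \cite{Ta} approximated the ergodic measures with positive entropy. Y. M. Chung and Yamamoto \cite{CY} showed that the density of periodic measures, together with an irreducibility condition, gives a large deviation principle.

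Our approach comes from partially hyperbolic dynamics. D. Yang and J. Zhang \cite{YZ}, following \cite{BZ} (see also \cite{DGR}), close up an orbit segment of length $n$ as follows. A thin strip travels along the segment. A blender brings it back to unit size in a time proportional to the logarithm of its inverse width, and minimal foliations lead it to the starting point. For a non-hyperbolic measure the width is $e^{-o(n)}$, so the closing takes time $o(n)$, and the closed orbits form horseshoes.

Section~\ref{s.closing} carries this scheme over to interval maps. Condition \eqref{H} gives a width far smaller than $e^{-o(n)}$, so the scheme does not apply directly to a typical segment. The new step, in Section~\ref{s.words}, builds another segment along which the strip grows back \emph{while the statistics remain those of $\mu$}.

Theorem~\ref{thmA} has the following consequences.

\begin{Co}\label{coB}
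The conclusions of Theorem~\ref{thmA} hold for every transitive expanding piecewise affine map whose breakpoints, slopes and intercepts are algebraic numbers.
\end{Co}

\begin{Co}\label{coC}
Let $T$ be piecewise affine and as in Theorem~\ref{thmA}, and let $\chi(x)$ be the logarithm of the absolute slope on $I_{x_0}$. Under Lebesgue measure, the empirical measures $\frac1n\sum_{i<n}\delta_{\sigma^ix}$ satisfy the large deviation principle. The rate function is $\int\chi\,d\mu-h_\mu(\sigma)$ on invariant measures and $+\infty$ elsewhere.
\end{Co}

One may wonder whether the logarithm in \eqref{H} is an artifact of the proof. The next result shows that the threshold does lie at this scale.

\begin{mainthm}\label{thmD}
There is a transitive map with three increasing affine branches of the same slope $\beta>1$ which satisfies \eqref{H} for every $\theta>2$, and which has an ergodic measure outside the closure of its periodic measures.
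\end{mainthm}

Thus, for each $N\geq 3$, the exponents $\theta$ for which \eqref{H} forces a positive answer to the Hofbauer--Raith problem have their supremum in $[\frac1{8N+4},2]$. (For $N>3$, subdivide a branch at points which are eventually mapped to breakpoints.) We do not determine this supremum.

\begin{Question*}
What is the critical exponent for $N$ branches? Does it tend to $0$ as $N\to\infty$?
\end{Question*}

Conditions on the shortest lap are familiar for interval exchanges \cite{Bos}. Corollary~\ref{coB} is in the spirit of M. Hochman's exponential separation \cite{Hoc}.

\section{Preliminary}

This section gathers elementary facts. Condition \eqref{H} is not used before Section~\ref{s.zero}. A dense orbit meets the breakpoints finitely often, so we fix a dense orbit which avoids them. We write $x[i,j)=x_i\cdots x_{j-1}$, and $[v]$ for the cylinder of a word $v$.

\subsection{Images of laps}

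For an admissible word $u$, put
$$J(u)=T^{|u|}I(u),\qquad \kappa(u)=-\log|J(u)|\geq0 .$$
We call $\kappa(u)$ the \emph{cost} of $u$. One has $J(ui)=T(J(u)\cap I_i)$ and $|J(u)|\geq\delta_{|u|}(T)$.

A \emph{germ} is a point of $[0,1]$ together with a side, and stands for the small open intervals on that side. The map $T$ acts on germs, and each germ $p$ has an itinerary $\omega(p)\in\Sigma_T$. The \emph{ends} of an open interval are the two inward germs at its endpoints. Let $\cP$ be the set of the $2N$ ends of the intervals $I_i$.

An end of $J(u)$ has \emph{label} $(p,a)$, where $p\in\cP$ and $1\leq a\leq|u|$, if the corresponding end of $T^{|u|-a}I(u)$ is $p$. We call $a$ the \emph{age}. In this case the last $a$ letters of $u$ are $\omega(p)[0,a)$.

Every end has a label, by induction on $|u|$. Indeed, an end of $J(u)\cap I_i$ is either an end of $J(u)$, whose age then increases by one, or an end of $I_i$, which gives a label of age one.

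\begin{lemma}\label{l.age}
If both ends of $J(u)$ have labels of age at most $a\leq|u|$, then $J(u)=J(u')$, where $u'$ is the suffix of $u$ of length $a$.
\end{lemma}

\begin{proof}
The interval $T^{|u|-a}I(u)$ is contained in $I(u')$. Each of its ends reaches a breakpoint in fewer than $a$ steps, which no point of $I(u')$ does. So the two intervals are equal.
\end{proof}

\subsection{Discrepancy}

Fix an invariant measure $\mu$ of $\Sigma_T$ and an integer $r\geq1$. Let $\#_v(u)$ be the number of occurrences of $v$ in $u$, and put
$$\Phi(u)=\max_{|v|=r}\big|\,\#_v(u)-|u|\,\mu[v]\,\big|.$$
Then
\begin{equation}\label{e.phi}
\Phi(u)\leq|u|,\qquad \Phi(uu')\leq\Phi(u)+\Phi(u')+r .
\end{equation}

\subsection{Growth of intervals}

A \emph{branch image} of an open interval $J$ is a non-empty interval $T^{|w|}(J\cap I(w))$, and $|w|$ is its \emph{time}. A branch image of a branch image of $J$ is again a branch image of $J$. The following standard lemma replaces the blender of \cite{YZ}.

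\begin{lemma}\label{l.growth}
There are $\delta>0$ and $r_0\geq 1$ such that every open interval $J$ has a branch image of length at least $\delta$ and of time at most $r_0(1+\log_2(1/|J|))$.
\end{lemma}

\begin{proof}
Take $r_0$ with $\lambda^{r_0}\geq4$, and $\delta=\delta_{r_0}(T)$. An interval shorter than $\delta$ meets at most two laps of $T^{r_0}$. So it has a branch image of time $r_0$ which is at least twice as long. Iterate.
\end{proof}

\subsection{Strong transitivity}

The next lemma replaces the minimality of the strong foliations. It is of a classical type, and we prove the version we need.

\begin{lemma}\label{l.cover}
Every open interval $J$ has finitely many branch images which cover $[0,1]$ up to a finite set.
\end{lemma}

\begin{proof}
Let $\cJ$ be the family of branch images of $J$, and let $R$ be their union. A component of $R$ which contains no breakpoint is mapped into a component at least $\lambda$ times longer. So the chain of components obtained in this way ends at a component containing a breakpoint.

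Consider the finitely many components which contain a breakpoint. Cut them at the breakpoints, and add the chains which start at the components containing the images of the pieces. We get a finite union $R'\subset R$ of open intervals such that $T$ maps $R'$, minus the breakpoints, into $R'$. By transitivity $R'$ is dense. Hence $[0,1]\setminus R$ is finite.

It follows that the set $E$ of germs contained in no member of $\cJ$ is finite. It satisfies $T^{-1}E\subset E$. Suppose that $E\neq\emptyset$, and let $Y$ be the union of the one-sided open intervals of a small length $\rho$ at the germs of $E$. Each of these intervals is contained in or disjoint from each $T(I_i)$. By expansion and $T^{-1}E\subset E$, every $x\in\bigcup I_i$ with $Tx\in Y$ lies in $Y$. So our dense orbit cannot enter $Y$ from outside, which is absurd for small $\rho$.

Thus $E=\emptyset$, and every point has a punctured neighborhood covered by two members of $\cJ$. Compactness ends the proof.
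\end{proof}

\subsection{Loops and horseshoes}\label{s.loops}

Let $H$ be a non-degenerate compact interval. A word $u$ is a \emph{loop at $H$} if some compact interval $H_u\subset H\cap I(u)$ satisfies $T^{|u|}H_u=H$. A concatenation of loops at $H$ is a loop at $H$.

Let $\cU$ be a non-empty set of loops at $H$, all of length $m$. The \emph{horseshoe} $\Lambda(\cU)\subset\Sigma_T$ consists of the shifts of all infinite concatenations of words of $\cU$. Its entropy is $\frac1m\log\#\cU$. The map $\pi$ conjugates it to a compact $T$-invariant set which contains periodic orbits and no breakpoint.

\section{Periodic orbits near words of small cost}\label{s.closing}

The following is the counterpart of \cite[Theorem 3.1]{YZ}.

\begin{theorem}\label{t.closing}
There are a compact interval $H$ and a constant $K\geq1$ such that every admissible word $u$ extends to a loop $vuw$ at $H$ with
$$|v|\leq K,\qquad |w|\leq K(1+\kappa(u)).$$
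\end{theorem}

The word $v$ leads from $H$ to a large part of $I(u)$. The word $w$ first restores the image to a definite size, and then leads back to $H$.

\begin{proof}
Take finitely many open intervals $J_1,\dots,J_l$ such that every interval of length $\delta$ contains one of them. By Lemma~\ref{l.cover}, some point lies in a branch image of each $J_i$. Let $H$ be a compact interval around this point which is contained in these $l$ branch images.

Apply Lemma~\ref{l.cover} to the interior of $H$, and let $E$ be the set of endpoints of the resulting branch images. Each component of $(0,1)\setminus E$ lies in one of them. The set $E$ cuts $I(u)$ into at most $\#E+1$ intervals, and one of these, say $Y$, satisfies
$$|T^{|u|}Y|\geq e^{-\kappa(u)}/(\#E+1).$$
Moreover $Y\subset T^{|v|}(\operatorname{int}H\cap I(v))$ for a word $v$ from a fixed finite list.

By Lemma~\ref{l.growth}, the interval $T^{|u|}Y$ has a branch image of time $O(1+\kappa(u))$ containing some $J_i$. Hence it has a branch image containing $H$, given by a word $w$ with $|w|=O(1+\kappa(u))$. Pulling $H$ back along $vuw$ shows that this word is a loop.
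\end{proof}

\section{A sufficient condition for typical words of small cost}\label{s.words}

This section proves the following result. The first subsection treats positive entropy. The second finds words which are typical on every short window, and the third uses them to treat zero entropy.

\begin{theorem}\label{t.words}
Let $T$ be as in Theorem~\ref{thmA}. Let $\mu$ be an ergodic measure of $\Sigma_T$ with entropy $h$, and let $r\geq1$ and $\e\in(0,1)$. For arbitrarily large $n$, there are at least $e^{n(h-\e)}$ admissible words $u$ of length $n$ with
$$\Phi(u)\leq3\e n,\qquad \kappa(u)\leq\e n .$$
\end{theorem}

\subsection{Measures with positive entropy}

Here the argument is essentially that of Hofbauer \cite{Ho1}, in the form given by J. Buzzi \cite{Bu}.

\begin{proof}[Proof of Theorem~\ref{t.words} when $h>0$]
We work in the two-sided natural extension. Let $E_M$ be the set of $x$ such that $x[-a,0)=\omega(p)[0,a)$ for some $p\in\cP$ and some $a\geq M$. Fix $M$ so large that
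$$\sum_{k\leq n/M}\binom nk(2N)^k\leq e^{nh/2}\quad\text{for large }n.$$

Suppose that $E_M$ has full measure. Then for almost every $x$ and infinitely many $n$, the word $x[-n,0)$ is a concatenation of prefixes of the $\omega(p)$, each of length at least $M$. There are at most $e^{nh/2}$ such words. By the Shannon--McMillan--Breiman theorem, the cylinder of $x[-n,0)$ has measure at most $e^{-2nh/3}$ for large $n$. This contradicts the Borel--Cantelli lemma.

So the complement of $E_M$ has positive measure. For $x$ in it and $n\geq M$, both ends of $J(x[-n,0))$ have age less than $M$. By Lemma~\ref{l.age}, the costs of these words are uniformly bounded. By the Birkhoff and Shannon--McMillan--Breiman theorems, at least $e^{n(h-\e)}$ of them satisfy $\Phi\leq\e n$ when $n$ is large.
\end{proof}

\subsection{Words which are typical on every window}

We call a word \emph{$\ell$-uniform} if each of its subwords of length $\ell$ satisfies $\Phi\leq\e\ell$. Subwords of an $\ell$-uniform word are $\ell$-uniform. If $\ell\geq r/\e$, cutting into blocks of length $\ell$ and using \eqref{e.phi} gives
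\begin{equation}\label{e.uniform}
\Phi(u)\leq2\e|u|+\ell\quad\text{for every $\ell$-uniform word $u$.}
\end{equation}

The ergodic theorem has no rate of convergence. Nevertheless, along suitable scales one can control logarithmically many windows at once. This is the source of the logarithm in \eqref{H}. The square function estimate in the proof is a simple case of \cite{JOR}.

\begin{lemma}\label{l.uniform}
Let $\gamma<1$. For arbitrarily large $n$, there are an integer $\ell$ with $r/\e\leq\ell\leq n/(\log n)^\gamma$ and an admissible $\ell$-uniform word of length $n$.
\end{lemma}

\begin{proof}
Put $\ell_j=(j!)^2$ and $n_j=j\ell_j$. For large $j$ one has $j\geq(\log n_j)^\gamma$. For $|v|=r$, let
$$A_m^v=\frac1m\sum_{i<m}1_{[v]}\circ\sigma^i,\qquad g_j^v=A^v_{\ell_j}-A^v_{\ell_{j+1}}.$$
For $0<|t|\leq\pi$, the function $b_m(t)=\frac1m\sum_{k<m}e^{\mathrm ikt}$ satisfies $|b_m(t)-1|\leq m|t|$ and $|b_m(t)|\leq\min\{1,\pi/(m|t|)\}$. Hence
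$$|b_{\ell_j}(t)-b_{\ell_{j+1}}(t)|\leq2\min\{1,\ \ell_{j+1}|t|,\ \pi/(\ell_j|t|)\}.$$
Since $\ell_{j+1}\geq2\ell_j$, the sum over $j$ of the squares of these numbers is bounded uniformly in $t$. Integrating against the spectral measure of $1_{[v]}$ gives $\sum_j\|g_j^v\|_{L^2(\mu)}^2<\infty$. Therefore $j\sum_v\|g^v_j\|^2_{L^2(\mu)}\to0$ along a subsequence.

Let $\eta=\e/5$. For large $j$ there are at most $3j/\eta$ multiples of $\lfloor\eta\ell_j\rfloor$ in $[0,n_j]$. By Chebyshev's inequality, invariance and the ergodic theorem, for large $j$ in the subsequence there is $x\in\Sigma_T$ such that for all $v$:
\begin{itemize}
\item[--] $|g_j^v(\sigma^ix)|\leq\eta$ for each of these multiples $i$;
\item[--] $|A^v_{\ell_{j+1}}(x)-\mu[v]|\leq\eta$.
\end{itemize}
Now $|A_m^v(\sigma^ix)-A_m^v(\sigma^{i'}x)|\leq|i-i'|/m$, and $n_j/\ell_{j+1}\to0$. It follows that $|A^v_{\ell_j}(\sigma^ix)-\mu[v]|\leq4\eta$ for all $0\leq i\leq n_j$. Finally, $\#_v(x[i,i+\ell_j))$ differs from $\ell_jA_{\ell_j}^v(\sigma^ix)$ by at most $r$. So $x[0,n_j)$ is $\ell_j$-uniform for large $j$.
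\end{proof}

\subsection{Measures with zero entropy}\label{s.zero}

We now need only one word. The plan is the following. If a uniform word is expensive, then some germ of $\cP$ has a long uniform itinerary. We follow this germ and let the image grow, keeping the larger part at each cut.

The danger is that the new ends created by the cuts lead to orbits with wrong statistics. However, a new end which is cut off young bounds a cheap interval, and we can stop there. A new end which survives has followed the old end for a long time, so its own itinerary is uniform on a smaller scale. As $\cP$ is finite, there are two consecutive scales with the same uniform germs, and at these scales the process sustains itself.

\begin{proof}[Proof of Theorem~\ref{t.words} when $h=0$]
Choose $\gamma$ with $(8N+4)\theta<\gamma<1$. Let $n,\ell$ and the word $u$ be given by Lemma~\ref{l.uniform}, and put $C=(\log n)^\theta$. We take $n$ as large as needed, so that $C$ is large, and we note that
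\begin{equation}\label{e.small}
C^{8N+4}\ell/n\to0 .
\end{equation}
By \eqref{H}, every admissible word $w$ with $1\leq|w|\leq n$ has $\kappa(w)\leq C|w|$. By Lemma~\ref{l.age}, for such a word
\begin{equation}\label{e.age}
\kappa(w)\leq Ca\quad\text{if both ends of $J(w)$ have age at most $a$.}
\end{equation}

If $\kappa(u)\leq\e n$, then $u$ is the required word, by \eqref{e.uniform}. Otherwise \eqref{e.age} shows that an end of $J(u)$ has age greater than $\e n/C\geq n/C^2$.

\medskip\noindent\emph{Choice of the scale.}
For $0\leq i\leq2N$, let $s_i=n/C^{2+4i}$. Let $G_i$ be the set of $p\in\cP$ such that all prefixes of $\omega(p)$ of length at most $s_i$ are $\ell$-uniform. We have just seen that $G_0\neq\emptyset$. Also $G_0\subset G_1\subset\cdots\subset G_{2N}$, and $\#\cP=2N$. So $G_i=G_{i+1}$ for some $i\leq2N-1$. Put
$$G=G_i=G_{i+1},\qquad S=s_i,\qquad S'=s_{i+1}=S/C^4,\qquad t_0=\lceil S/C^2\rceil .$$
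Since $C$ is a power of $\log n$, the numbers $S'$, $t_0$ and $S/C^4$ all tend to infinity faster than any power of $C$.

\medskip\noindent\emph{The process.}
We construct admissible words $w_t$ of length $t=t_0,t_0+1,\dots$, each extending the previous one. The ends of $J(w_t)$ carry labels $(p,a)$ and $(q,b)$ such that
$$a\geq b\quad\text{and}\quad p\in G.$$
We call the first end the \emph{leader}. Start with $w_{t_0}=\omega(p)[0,t_0)$ for some $p\in G$, with leader $(p,t_0)$. Given $w_t$ with $t\leq S$, there are four cases.

\begin{enumerate}
\item \emph{$J(w_t)$ contains no breakpoint.} Append the only possible letter and keep both labels, with ages increased by one. The cost decreases by at least $\log\lambda$.

\item \emph{$J(w_t)$ contains two breakpoints or more.} Then it contains some $I_j$, so $\kappa(w_t)\leq C$. Stop and put $w=w_t$.

\item \emph{$J(w_t)$ contains exactly one breakpoint, and $b+1\leq S'$.} Append the letter of the part of $J(w_t)$ adjacent to the end $(q,b)$. Stop and call the resulting word $w$. Its ends have ages $b+1$ and $1$, so $\kappa(w)\leq CS'$ by \eqref{e.age}.

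\item \emph{$J(w_t)$ contains exactly one breakpoint, and $b+1>S'$.} The word $\omega(q)[0,b)$ is a suffix of $\omega(p)[0,a)$, which is $\ell$-uniform because $p\in G_i$ and $a\leq S$. Hence $q\in G_{i+1}=G$. Append the letter of the longer of the two parts of $J(w_t)$. Its surviving end has germ $p$ or $q$, which lies in $G$, and it becomes the leader. The other end has age one. The cost increases by at most $\log2-\log\lambda$.
\end{enumerate}

\noindent\emph{The process stops.}
After Case 4 the younger age is reset to one. So two occurrences of Case 4 are more than $S'-1$ steps apart, and Case 4 occurs at most $3C^4$ times for $t\leq S$. As long as the process runs and $t\leq S$, one has
$$0\leq\kappa(w_t)\leq Ct_0-(t-t_0)\log\lambda+3C^4\log2 .$$
This gives $t=O(S/C+C^4)$, so $t<S/2$ for large $n$. Therefore the process stops, with a word $w$ such that $t_0\leq|w|\leq S$ and
$$\kappa(w)\leq CS'\leq t_0/C\leq\e|w| .$$

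\noindent\emph{The word $w$ is typical.}
Cut $w$ just before each letter appended in Case 3 or Case 4. This gives at most $3C^4+2$ pieces. The leader does not change within a piece. So each piece, apart from a possible last one-letter piece, is a subword of $\omega(p)[0,a)$ for some $p\in G$ and $a\leq S$. Thus all pieces are $\ell$-uniform. By \eqref{e.phi} and \eqref{e.uniform},
$$\Phi(w)\leq2\e|w|+(3C^4+2)(\ell+r).$$
Since $S\geq n/C^{8N-2}$, one has $C^4\ell/t_0\leq C^{8N+4}\ell/n$, which tends to $0$ by \eqref{e.small}. Hence $\Phi(w)\leq3\e|w|$ for large $n$. As $|w|\geq t_0\to\infty$, the proof is complete.
\end{proof}

\section{Invariant measures approached by horseshoes}

We now combine Theorems~\ref{t.closing} and~\ref{t.words}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
We claim that every invariant measure $\mu$ has the following property, where loops are taken at the interval $H$ of Theorem~\ref{t.closing}.
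\begin{itemize}
\item[$(\star)$] For all $r\geq1$ and $\e>0$, and for arbitrarily large $m$, there are at least $e^{m(h_\mu(\sigma)-\e)}$ loops of length $m$ with $\Phi\leq\e m$.
\end{itemize}

Let first $\mu$ be ergodic. Take the words of length $n$ given by Theorem~\ref{t.words} for a much smaller number $\e'$. Extend each such word $u$ to a loop $vuw$ by Theorem~\ref{t.closing}, so that $|v|+|w|\leq K(2+\e'n)$. The pair $(|v|,|w|)$ takes $O(n)$ values, and we keep the words with the most frequent one. The corresponding loops are distinct and have the same length. By \eqref{e.phi} they satisfy $(\star)$.

Next let $\mu$ be a finite convex combination of ergodic measures $\mu_i$ with rational weights. Take for each $\mu_i$ a family of loops as in $(\star)$, of a large length $m_i$. Choose integers $k_i$ such that the $k_im_i$ are proportional to the weights. Concatenate $k_1$ loops of the first family, then $k_2$ loops of the second, and so on, in all possible ways. Since entropy is affine, this gives $(\star)$ for $\mu$.

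For a general $\mu$, the vector formed by $h_\mu(\sigma)$ and the numbers $\mu[v]$, $|v|=r$, is the average of the corresponding vectors of its ergodic components. So it is a limit of the vectors of such combinations, and the claim follows.

Now let $\cU$ consist of exactly $\lceil e^{m(h_\mu(\sigma)-\e)}\rceil$ loops given by $(\star)$, with $m$ large. The entropy of $\Lambda(\cU)$ is within $2\e$ of $h_\mu(\sigma)$. By \eqref{e.phi}, every invariant measure $\nu$ of $\Lambda(\cU)$ satisfies $|\nu[v]-\mu[v]|\leq\e+r/m$ for $|v|=r$. As $r$ and $\e$ are arbitrary, this proves the first assertion.

A $T$-invariant measure which gives no mass to the breakpoints is the image under $\pi$ of an invariant measure of $\Sigma_T$. By continuity of $\pi$, it is a limit of periodic measures of $T$. An ergodic measure which charges a breakpoint is itself periodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coB}]
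An endpoint of a lap of $T^n$ is obtained from a breakpoint by applying fewer than $n$ inverse branches. These are affine maps with coefficients in a fixed number field, of degree $D$ say. So there are an integer $Q$ and a constant $B$, independent of $n$, such that $Q^n\delta_n(T)$ is a non-zero algebraic integer whose conjugates have modulus at most $B^n$. Its norm has modulus at least one. Hence $\delta_n(T)\geq(QB^{D-1})^{-n}$, and \eqref{H} holds for every $\theta>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coC}]
Let $\mathcal I$ be the stated rate function. It is convex, and it is lower semicontinuous because $\Sigma_T$ is a subshift. Write $\chi(u)$ for the sum of $\chi$ over the letters of $u$, so that $|I(u)|=|J(u)|e^{-\chi(u)}\leq e^{-\chi(u)}$. For continuous $\psi$, the variational principle gives
$$\limsup_n\frac1n\log\int e^{\sum_{i<n}\psi\circ\sigma^i}\,d\mathrm{Leb}\leq P(\psi-\chi)=\sup_\mu\Big(\int\psi\,d\mu-\mathcal I(\mu)\Big).$$
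On compact sets, the large deviation upper bound always holds with the Legendre transform of the left-hand side \cite[Theorem 4.5.3]{DZ}. By convex duality this transform is at least $\mathcal I$. Since the space of probability measures is compact, the upper bound follows.

Let $\mathcal V$ be an open set containing an invariant measure $\mu$. Take loops as in $(\star)$, with $r$ large, then $\e$ small, then $m$ large. A concatenation $w$ of $j=\lceil n/m\rceil$ of them satisfies
$$|I(w)|\geq|H|e^{-\chi(w)}\geq|H|\exp\Big(-jm\Big(\int\chi\,d\mu+O(\e)\Big)\Big).$$
There are at least $e^{jm(h_\mu(\sigma)-\e)}$ such words. For large $n$, the points of their cylinders have $n$-th empirical measure in $\mathcal V$. Letting $\e\to0$ gives the lower bound.
\end{proof}

\section{A map just beyond the threshold}

This section proves Theorem~\ref{thmD}. We define a subshift by lexicographic inequalities, bound its cylinders from below, and realize it as an interval map. The pattern of long repetitions with short tails is borrowed from \cite{GIKN}. Here it is arranged so that leaving the pattern forces a long run of the letter $2$.

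\subsection{The subshift}

Let $a_k=\lceil a(k+1)\log^2(k+3)\rceil$, where $a$ is so large that $a_k\geq100$ and $\prod_{k\geq0}(1+32/a_k)\leq5/4$. Starting from $U_0=10$, $V_0=12$ and $Z_0=2$, define words over $\{0,1,2\}$ by
\begin{gather*}
W_k=V_kU_k,\qquad U_{k+1}=(U_kV_k)^{a_k-1}U_k,\qquad V_{k+1}=W_kZ_k,\\
q_k=|W_k|,\qquad d_k=30q_{k+1},\qquad O_k=0\,2^{d_k},\qquad Z_{k+1}=Z_kO_k .
\end{gather*}
Here exponents denote repetition. One has $W_{k+1}=W_kZ_kU_kW_k^{a_k-1}$, and therefore
\begin{equation}\label{e.lengths}
|Z_k|\leq31q_k,\qquad a_kq_k\leq q_{k+1}\leq(a_k+32)q_k .
\end{equation}
The words $U_k,V_k,Z_k$ converge to sequences $U,V,Z$, and for every $k$
\begin{equation}\label{e.prefix}
U=U_kW_k^{a_k}Z_k\cdots,\qquad V=W_kZ_kU_{k+1}\cdots,\qquad Z=Z_kO_k\cdots .
\end{equation}
Let $\Sigma$ be the set of sequences all of whose shifts $y$ satisfy, in the lexicographic order,
$$y_0=0\Rightarrow y\geq\sigma U,\qquad y_0=1\Rightarrow U\leq y\leq V,\qquad y_0=2\Rightarrow y\geq Z .$$
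Note that $\sigma U=012\cdots$ and $Z=20\cdots$.

\begin{lemma}\label{l.adm}
The sequences $U,V,Z$ belong to $\Sigma$.
\end{lemma}

\begin{proof}
A proper shift of $Z$ begins with $02$, with $22$, or with $202^{d_i}$ for some $i\geq1$. So $Z\in\Sigma$.

For each $k$, the recursion decomposes $U$ and $V$ into blocks $U_k$, $V_k$ and $Z_i$ with $i\geq k$. A block $V_k$ is followed by $U_k$. A block $Z_i$ ends a block $V_{i+1}$, so it is followed by the letter $1$. A block $U_k$ is followed by $V_k$ or by some $Z_i$ with $i\geq k$, as one sees by taking the largest $l$ such that it ends a block $U_l$.

Let $y$ be a proper shift of $U$ or $V$ with $y_0=1$. Let $k$ be the largest level at which $y$ starts a block. This block is a non-initial block of $U_{k+1}$ or of $V_{k+1}$.
\begin{itemize}
\item If it is $U_k$, then $y$ begins with $(U_kV_k)^jU_kZ_k$ for some $0\leq j<a_k$. So $y>U$ by \eqref{e.prefix}. Also $y=10\cdots<V$.
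\item If it is $V_k$, then $y$ begins with $W_kV_k$ or with $W_kZ_k0$. So $y<V$ by \eqref{e.prefix}. Also $y=12\cdots>U$.
\end{itemize}

There remain the shifts with $y_0\neq1$. If $y$ starts at the second letter of $U_0$, then $y\geq\sigma U$ by the above. If it starts at the second letter of $V_0$, then $y=21\cdots>Z$. Otherwise it starts inside a block $Z_i$. This block is followed by $1$, whereas in $Z$ it is followed by $0$. So $y$ exceeds a shift of $Z$ with the same first letter, and it satisfies its constraint.
\end{proof}

The shift maps $[0]$, $[1]$ and $[2]$ increasingly onto the order intervals $[\sigma^2U,2^\infty]$, $[\sigma U,\sigma V]$ and $[\sigma Z,2^\infty]$ of $\Sigma$. Hence each set $F(u)=\{y\in\Sigma:uy\in\Sigma\}$ is an order interval. Moreover $\sigma[2]\supset[1]\cup[2]$ and $\sigma[1]\supset[0]$, so that $\sigma^2[2]=\Sigma$.

\subsection{A lower bound for the cylinders}

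\begin{lemma}\label{l.exit}
Let $k\geq2$. Every word $u$ of $\Sigma$ with $|u|\leq q_k$ is a prefix of a word $u'$ with $|u'|\leq2d_k$ and $F(u')\supset[2]$.
\end{lemma}

\begin{proof}
The runs of the letter $2$ are shorter than $d_{k-1}$ in $U_{k+1}$, and have length at most $d_k$ in $Z_{k+1}$. Fix $x\in[u]$. For $j<|u|$, let $E_j\in\{\sigma U,U,Z\}$ be the lower bound attached to the letter $u_j$, so that $\sigma^jx\geq E_j$.

Suppose first that no non-empty suffix of $u$ is a prefix of $V$. Put $u'=u2^{d_k}$, and let $y\in[2]$. We check that $u'y\in\Sigma$. At positions $j\geq|u|$ the constraints clearly hold. At positions $j<|u|$, the upper constraints hold for $x$ and are decided within $u$. The same is true for a lower constraint, unless $u[j,|u|)$ is a prefix of $E_j$. In that case this prefix is followed in $E_j$ by at most $d_k$ letters $2$, because $q_k+1$ is smaller than $|U_{k+1}|$ and $|Z_{k+1}|$. In $u'y$ it is followed by at least $d_k+1$ of them. So the lower constraint holds too.

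Otherwise write $u=wv$, where $v$ is the longest suffix of $u$ which is a prefix of $V$. Then $v$ is a prefix of $W_k$. We claim that $wy\in\Sigma$ for all $y\in[W_kZ_k]$.

Let $j<|w|$. The upper constraint at $j$ is decided within $u$, as before. For the lower one, note that $\sigma^j(wV)\geq\sigma^jx\geq E_j$. The word $w[j,|w|)W_kZ_k$ contains the letter $1$, so it is not a prefix of $Z$. It ends with $2^{d_{k-1}}$ and has length at most $33q_k<|U_{k+1}|-1$, so it is not a prefix of $U$ or $\sigma U$. Thus the inequality $\sigma^j(wV)\geq E_j$ is decided within this word, and the claim follows.

The sequence $V$ begins with $W_kZ_k1$. It also begins with $W_{k+1}Z_{k+1}1$, which ends with $W_kZ_kO_k1$. So the order interval $F(W_kZ_k)$ contains a sequence beginning with $1$ and a sequence beginning with $O_k1$. It therefore contains $O_ky\in\Sigma$ for every $y\in[2]$. Take $u'=wW_kZ_kO_k$.
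\end{proof}

In particular, every cylinder is mapped onto $\Sigma$ by some iterate of $\sigma$.

\subsection{Periodic orbits of the subshift}

\begin{lemma}\label{l.force}
If $x\in\Sigma$ begins with $W_k$, then for some $1\leq j\leq a_k+1$ it begins with $W_k^jZ_kO_k$ or with $W_k^{j-1}W_{k+1}$.
\end{lemma}

\begin{proof}
Write $x=V_kU_ky$. The inequalities $U_ky\geq U$ and $x\leq V$, together with \eqref{e.prefix}, give
$$W_k\cdots\ \leq\ y\ \leq\ Z_kU_{k+1}\cdots .$$
If $y_0=1$, then $y\leq V=W_k\cdots$, so $y$ begins with $W_k$ and we repeat the argument. The repetition ends with $j\leq a_k+1$, because $U_kW_k^{a_k+1}\cdots<U$.

If $y_0=2$, then $y\geq Z$. Hence $y=Z_ky'$ with $O_k\cdots\leq y'\leq U_{k+1}\cdots$. If $y'_0=0$, then $y'$ begins with $O_k$. If $y'_0=1$, then $y'\geq U$, so $y'$ begins with $U_{k+1}$. Finally, $W_kZ_kU_{k+1}=W_{k+1}$.
\end{proof}

\begin{lemma}\label{l.gap}
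Every periodic measure of $\Sigma$ gives mass at most $1/10$ to $[W_0]$. Some non-atomic ergodic measure $\mu$ gives it mass at least $1/5$.
\end{lemma}

\begin{proof}
The words $W_k$ contain the letter $1$ and longer and longer runs of $2$. So a periodic sequence contains only finitely many of them. Starting from an occurrence of $W_0$ and applying Lemma~\ref{l.force} repeatedly, we therefore reach a word $O_k$. It begins at distance at most
$$\sum_{i\leq k}(a_i+1)q_i+|Z_k|\leq3q_{k+1}=d_k/10$$
from that occurrence. Thus each occurrence of $W_0$ starts at most $\rho/10$ positions before the letter $0$ which precedes some maximal run $2^\rho$. A run of length $\rho$ accounts for at most $\rho/10$ occurrences, which gives the first assertion.

The prefix $W_k$ of $V$ contains at least $a_0\cdots a_{k-1}$ copies of $W_0$. By \eqref{e.lengths} and $q_0=4$, this number is at least $q_k/5$. So a limit of empirical measures of $V$ gives mass at least $1/5$ to $[W_0]$, and so does one of its ergodic components. This component is not periodic, hence it has no atom.
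\end{proof}

\subsection{The interval map}

\begin{proof}[Proof of Theorem~\ref{thmD}]
We first build a conformal measure by Patterson's method. Let $\log\beta$ be the entropy of $\Sigma$. It is positive, because some iterate of $\sigma$ maps both $[1]$ and $[2]$ onto $\Sigma$. By submultiplicativity, $\Sigma$ has at least $\beta^n$ words of length $n$.

Choose a point $x_w$ in each cylinder $[w]$. For $s>\beta$, normalize $\sum_ws^{-|w|}\delta_{x_w}$ to a probability measure $\mm_s$. The normalizing sum tends to infinity as $s\downarrow\beta$. Let $\mm$ be a weak$*$ limit point.

Given a word $iv$, the set $\sigma[iv]$ is a closed order interval. Among the cylinders of a given length which meet it, all but two at most are contained in it. Hence $\mm_s(\sigma[iv])-s\,\mm_s[iv]\to0$, and in the limit
$$\beta\,\mm[iv]\leq\mm(\sigma[iv])\leq\mm[v].$$
So $\mm$ has no atom. As $\sigma[iv]$ has at most two boundary points, the first inequality is an equality. Thus $\mm(\sigma Y)=\beta\,\mm(Y)$ for every Borel set $Y\subset[i]$. Lemma~\ref{l.exit} and $\sigma^2[2]=\Sigma$ now give
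\begin{equation}\label{e.cyl}
\mm[u]\geq\beta^{-2d_k-2}\quad\text{for } |u|\leq q_k,\ k\geq2 .
\end{equation}

Put $\pi(x)=\mm\{y\in\Sigma:y\leq x\}$. This map is continuous, non-decreasing and onto $[0,1]$. It is at most two-to-one, since $\mm$ has full support. For $x<x'$ in the same $[i]$, one has $\pi(\sigma x')-\pi(\sigma x)=\beta(\pi(x')-\pi(x))$.

So there is a map $T$, affine with slope $\beta$ on the interior $I_i$ of each $\pi[i]$, such that $T\circ\pi=\pi\circ\sigma$ away from the preimages of the breakpoints. Its laps are the interiors of the intervals $\pi[u]$, and $\Sigma_T=\Sigma$. A dense orbit of $\sigma$ exists by Lemma~\ref{l.exit}, and a tail of it projects to a dense orbit of $T$.

For large $n$, let $k$ satisfy $q_{k-1}<n\leq q_k$. Then $k=O(\log n)$, and by \eqref{e.lengths}
$$d_k\leq30(a_k+32)(a_{k-1}+32)\,n=O\big(n(\log n)^2(\log\log n)^4\big).$$
By \eqref{e.cyl}, condition \eqref{H} holds for every $\theta>2$.

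Let $\mu$ be given by Lemma~\ref{l.gap}. The measure $\pi_*\mu$ is $T$-invariant, ergodic and non-atomic, and it gives mass at least $1/5$ to the open interval $I(W_0)$. The periodic measures of $T$ which avoid the breakpoints give this interval mass at most $1/10$. The other periodic measures are finite in number. Since the mass of an open set is lower semicontinuous, $\pi_*\mu$ is not a limit of periodic measures.
\end{proof}

\end{document}
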